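\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\A}{{\bf A}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\Sw}{{\rm Sw}_\infty}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Gg}{G_{\rm geom}}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip}
\newcommand{\st}[1]{\bigskip\noindent{\bf #1}}
\begin{document}

\title{Local Factors at All Primes of the Motives of Kloosterman Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fu and Wan realized the $L$-functions of symmetric products of the Kloosterman sheaf $\Kl_{n+1}$ as Euler factors of a virtual scheme over ${\bf Z}$. Behind it lies a pure motive over $\Q$, and there is one for every Schur functor. We describe the Weil--Deligne representation of this motive at every prime $p$, including those dividing $n+1$. It satisfies the weight-monodromy conjecture, is independent of $\ell$, and differs from the cohomology in characteristic $p$ by a piece of the cohomology of a curve. We give it in closed form when $p\nmid n+1$ and when $p=n+1$. This determines the conductor and all Euler factors whenever the rank $n+1$ is prime.
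\end{abstract}

\head{0. Introduction}

Fix $n\geq1$ and put $h=n+1$. Let $p\neq\ell$ be primes and let $\psi$ be a nontrivial additive character of $\F_p$. Deligne's sheaf $\Kl_h$ on $\Gm$ over $\F_p$ has trace function
$$z\mapsto(-1)^n\sum_{x_1\cdots x_h=z}\psi({\rm Tr}(x_1+\cdots+x_h)).$$
It is lisse of rank $h$ and pure of weight $n$. It is unipotent with one Jordan block at $0$, and has all slopes $1/h$ at $\infty$ ([SGA $4\frac12$], Sommes trig.\ 7.8, and [K1]). Let $\lambda$ be a partition of $k$ with at most $h$ parts, let $V$ be the corresponding representation of ${\rm GL}_h$, and let $\Kl^\lambda$ be the corresponding Schur functor of $\Kl_h$. The case $\lambda=(k)$ is ${\rm Sym}^k\Kl_h$. Put $w=nk$ and assume $w\geq2$. Up to elementary factors, the $L$-function of $\Kl^\lambda$ is the characteristic polynomial of Frobenius on
$$H_p=H^1({\bf P}^1_{\overline\F_p},j_*\Kl^\lambda).$$

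Fu and Wan [FW2] showed that these $L$-functions are the Euler factors of a virtual motive over ${\bf Z}$. To formulate a functional equation one needs a pure motive together with its local Galois representations at the bad primes, and these are larger than $H_p$. Yun [Y] constructed the pure Galois representation, for all reductive groups, and embedded $H_p$ in the image of the inertia invariants in the coinvariants. For $n=1$, Fres\'an, Sabbah and Yu [FSY] proved potential automorphy and computed the local representations, except at $p=2$ for even $k$. Qin [Q] proved potential automorphy for finitely many further pairs $(n,k)$, and treated some bad primes not dividing $h$ under additional hypotheses.

Here we treat all $n$, $\lambda$ and $p$. For a module $H$ over the symmetric group $\Sk$, let $H_\lambda$ be the multiplicity space of the irreducible representation indexed by $\lambda$.

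\st{Definition 0.1.} Let $T\subset\Gm^{hk}$ be the torus of points $(x_{ij})$ for which $z=\prod_{i=1}^hx_{ij}$ does not depend on $j$. Let $Y$ be its quotient by the scalars, and let $X\subset Y$ be the hypersurface $\sum x_{ij}=0$. The group $\Sk$ permutes the index $j$. Put
$$M_\ell=\bigl({\rm gr}^W_{w-1}H^{w-1}_c(X_{\overline\Q},\Q_\ell)\otimes{\rm sgn}^n\bigr)_\lambda(-1).$$

\medskip
This is the $\ell$-adic realization of the motive of [FSY] and [Q]. The twist by ${\rm sgn}^n$ comes from the K\"unneth formula. It is missing in [FW2], where symmetric and exterior powers must be exchanged for odd $n$.

Index the coordinates of ${\rm GL}_h$ by the $h$-th roots of unity in $\overline\Q_p$. For a weight $m=(m_\zeta)$ of $V$, put $c(m)=\sum m_\zeta\zeta$. Weights are always counted with multiplicity. Let ${\rm St}=\overline\Q_\ell\oplus\overline\Q_\ell(-1)$ be the Weil--Deligne representation with monodromy operator $N\neq0$. Our main result is the following.

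\st{Theorem 0.2.} For every prime $p\neq\ell$, the Weil--Deligne representation of $M_\ell$ at $p$ is, up to Frobenius semisimplification,
$$H_p\oplus B_p\oplus(\Theta_p\otimes{\rm St}).$$
Here $H_p$ is unramified, and $B_p$, $\Theta_p$ are representations of the Weil group, given by formula (9) below. On an open subgroup of finite index, $\Theta_p(w/2)$ is trivial and $B_p(w/2)$ is a direct summand of $H^1$ of a smooth projective curve over a finite field. Moreover:

(i) The weight-monodromy conjecture holds for $M_\ell$ at $p$, and $N^2=0$.

(ii) The Frobenius semisimple Weil--Deligne representation has rational traces and is independent of $\ell$.

(iii) If $|c(m)|=1$ for every weight $m$ of $V$, then $B_p=\Theta_p=0$.

\medskip
Thus the $M_\ell$ form a strictly pure compatible system. If $I$ is the inertia group at $p$, the Euler factor is $\det(1-{\rm Frob}_p\,p^{-s},H_p\oplus B_p^I\oplus\Theta_p^I)^{-1}$.

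To make $B_p$ and $\Theta_p$ explicit, put $d=\lceil w/2\rceil$. Consider the tuples $(\zeta_1,\ldots,\zeta_k;\delta)$ in $\overline\Q_p$ such that $\zeta_j^h=1$ and, with $c=\sum\zeta_j$,
$$\delta^2=(-1)^dh^k(\zeta_1\cdots\zeta_k)^n\cdot\begin{cases}1&\text{if $w$ is even,}\\ 2hc&\text{if $w$ is odd.}\end{cases}\eqno(1)$$
The group $\Sk$ permutes the $\zeta_j$, and $\eta\in\mu_h$ sends a tuple to $(\eta\zeta_1,\ldots,\eta\zeta_k;\eta^d\delta)$. Take the $\mu_h$-invariant functions that are odd in $\delta$, and apply $(-)_\lambda$. The tuples with $0<|c|<1$ give an Artin representation $\Phi$, and those with $c=0$ give an Artin representation $\Phi^0$. We have
$$\dim\Phi=\tfrac1h\,\#\{m:0<|c(m)|<1\}.$$
Let $G$ be ${\rm SL}_h$ for odd $h$ and ${\rm Sp}_h$ for even $h$. By [K1] 11.1, the geometric monodromy group $\Gg$ of $\Kl_h$ is $G$, unless $p=2$ and $h$ is odd. In that case it is ${\rm SO}_h$ if $h\neq7$ and $G_2$ if $h=7$. Brackets denote classes in the Grothendieck group.

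\st{Theorem 0.3.} Suppose $p\nmid h$. If $w$ is odd, then $B_p=\Phi(-d)$ and $\Theta_p=0$. If $w$ is even, then $B_p=0$ and
$$[\Theta_p(d)]=[\Phi]-(\dim V^{\Gg}-\dim V^G)[1].$$

\medskip
Now let $h=p$. If $p\nmid k$, then Theorem 0.2 (iii) applies. If $p\mid k$, we regard $V$ as a representation of ${\rm PGL}_p$. Let $\Gamma\cong\F_p^2$ be the subgroup of ${\rm PGL}_p$ generated by ${\rm diag}(\zeta)_{\zeta\in\mu_p}$ and the cyclic permutation matrix. Its normalizer modulo $\Gamma$ is $S={\rm SL}_2(\F_p)$, which therefore acts on $V^\Gamma$. Let $C$ be the smooth projective curve over $\overline\F_p$ with equation
$$y^{p-1}=(x^p-x)^{p-1}+1,$$
and let $\partial C$ be the set of its points with $x\in{\bf P}^1(\F_{p^2})$. An element of $S$ acts by $(x,y)\mapsto\bigl(\frac{ax+b}{a'x+b'},\frac{y}{(a'x+b')^p}\bigr)$. An element $\sigma$ of ${\rm Gal}(\overline\Q_p/\Q_p)$ acts on points by $(x,y)\mapsto(\sigma x,\omega(\sigma)^{-1}\sigma y)$, where $\omega$ is the cyclotomic character modulo $p$.

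\st{Theorem 0.4.} Suppose $h=p$ and $p\mid k$. Then $B_p(d)=(H^1(C)\otimes V^\Gamma)^S$, and
$$[\Theta_p(d)]=[(H^0(\partial C)\otimes V^\Gamma)^S]-\dim(V^\Gamma)^S\,[1]-[\Phi^0].$$

\st{Corollary 0.5.} If $p\nmid h$ or $p=h$, then $M_\ell$ is tame at $p$. Its conductor exponent is
$$\begin{array}{ll}
\frac1h\,\#\{m:c(m)\neq0,\ {\rm ord}_p\,c(m)\text{ is odd}\}&\text{if $p\nmid h$ and $w$ is odd,}\\[3pt]
\dim\Phi-\dim V^{\Gg}+\dim V^G&\text{if $p\nmid h$ and $w$ is even,}\\[3pt]
0&\text{if $p=h$ and $p\nmid k$,}
\end{array}$$
and for $p=h$, $p\mid k$ it is
$$\dim V^\Gamma-\dim(V^\Gamma)^{S'}+\dim(V^\Gamma)^S-2\dim\Phi^0+\dim(\Phi^0)^I,$$
where $S'$ is a Borel subgroup of $S$.

\medskip
For example, Qin proved a functional equation for ${\rm Sym}^k\Kl_3$ with $k\leq9$. For $k=4,\ldots,9$ the conductors are
$$14,\quad 910,\quad 252,\quad 2^2\,7^2\cdot13\cdot19\cdot31,\quad 2^4\cdot5\cdot7^2\cdot13\cdot19\cdot43,\quad 2^3\,3^5\,7^2\cdot13\cdot19.$$
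Our formulas agree with the levels $14$, $15$, $33$, $14$, $6$ found in [Q] for ${\rm Sym}^4\Kl_3$, ${\rm Sym}^3\Kl_4$, ${\rm Sym}^3\Kl_5$ and two other Schur functors of $\Kl_3$. For $h=p=2$ and even $k$ they give the exponent $\lfloor k/6\rfloor$ predicted by Broadhurst and Roberts (see [FSY]).

In \S1 we lift $\Kl_h$ to the $p$-adic analytic torus, using Ramero's analogue [R] of the Artin--Schreier sheaf. In \S2 we identify $M_\ell$ with the cohomology of the lift. The key point, proved in \S3, is that the lift has finite local monodromy outside the unit disc. Theorems 0.2, 0.3 and 0.4 are proved in \S4, \S5 and \S6.

\st{Remark 0.6.} When $h$ is composite and $p\mid h$, we do not list in closed form the finite groups that occur in (9). We do not treat $\ell=p$, and we prove no new case of meromorphic continuation.

\head{1. The Kloosterman Sheaf on the $p$-adic Torus}

We use the \'etale cohomology of Berkovich spaces over ${\bf C}_p$, with its base change, K\"unneth, duality and comparison theorems [B1]. Let ${\cal O}$ be the ring of Witt vectors of $\overline\F_\ell$ and let $E$ be its fraction field. Arguments with sheaves are made with coefficients $\Lambda={\cal O}/\ell^r$, compatibly in $r$. Cohomology groups are inverse limits tensored with $E$, and Schur functors are applied after this step.

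Fix $\pi$ with $\pi^{p-1}=-p$. The map $\pi^{-1}\log:\{|u-1|<1\}\to\A^1$ is an \'etale $\mu_{p^\infty}$-torsor. A faithful character $\mu_{p^\infty}\to{\cal O}^*$ turns it into a rank one sheaf $\cL$, as in [R]. Write $\cL(f)$ for its inverse image under a function $f$. It has the following properties.

\medskip
(a) $\cL(f+g)=\cL(f)\otimes\cL(g)$, and $\exp(\pi x)$ trivializes $\cL$ on $|x|<1$.

(b) On $|x|\leq1$ it is the inverse image of an Artin--Schreier sheaf $\cL_\psi$ under reduction. Indeed, Dwork's function $\exp\pi(y-y^p)$ maps the cover $y-y^p=x$ to the torsor.

(c) Given $R$, for large $\nu$ it agrees on $|x|<R$ with a Kummer sheaf $\cL'$ attached to $u^{p^\nu}=1+p^\nu\pi x$. Indeed, $(p^\nu\pi)^{-1}\log(1+p^\nu\pi x)-x$ has absolute value $<1$ there.

(d) It has no compactly supported cohomology on a closed disc of radius $\geq1$, on an open disc of radius $>1$, or on $\A^1$. For a disc, the components of the cover in (c) are discs stable under $\mu_p$, and $\mu_p$ acts trivially on their cohomology. For $\A^1$, pass to the limit.

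\medskip
Let $\chi$ be the $p$-adic cyclotomic character. For $\sigma\in{\rm Gal}(\overline\Q_p/\Q_p)$ put $\tau_\sigma=\sigma(\pi)/(\pi\chi(\sigma))\in1+p{\bf Z}_p$. The action $(u,x)\mapsto(\sigma(u)^{1/\chi(\sigma)},\tau_\sigma\sigma(x))$ on the torsor commutes with $\mu_{p^\infty}$. So $\cL$ is equivariant for the action $x\mapsto\tau_\sigma\sigma(x)$, which we use from now on. It induces the usual action on ratios of coordinates and on reductions. The isomorphism in (b) is equivariant, as one sees at $x=0$.

The next lemma is a geometric form of the averaging used in $p$-adic stationary phase (compare [DF]).

\st{Lemma 1.1.} Let $\Delta$ be a closed disc which is a subgroup of ${\bf G}_a$ or $\Gm$, acting on an analytic space $Z$. Suppose the inverse image of a sheaf $\cF$ under the orbit map of each geometric point has no cohomology. Then $R\Gamma_c(Z,\cF)=0$.

\st{Proof.} Let $\alpha:\Delta\times Z\to Z$ be the action. Projecting to $Z$ shows that $R\Gamma_c(\alpha^*\cF)=0$. The automorphism $(u,x)\mapsto(u,ux)$ identifies this complex with $R\Gamma(\Delta,\Lambda)\otimes R\Gamma_c(Z,\cF)=R\Gamma_c(Z,\cF)$.

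\bigskip
Let ${\rm prod}:\Gm^h\to\Gm$ be the product map, and put
$$\cK=R\,{\rm prod}_!\,\cL(x_1+\cdots+x_h)[n].$$
Define $\cK^-$ in the same way from $\cL^{-1}$, and let $\cK^\lambda$ be the Schur functor of $\cK$.

\st{Proposition 1.2.} (i) $\cK$ is a lisse sheaf of rank $h$. On any region $0<|z|<R$ it is the analytification of an algebraic lisse sheaf $\cM$ defined over a finite extension of $\Q_p$, compatibly with the Galois action over $\Q_p(\mu_{p^\infty})$.

(ii) On $0<|z|<1$, the sheaves $\cK$ and $\cM$ are successive extensions of constant sheaves. On $|z|=1$ they are inverse images of $\Kl_h$ under reduction.

(iii) The cup product $\cK\otimes\cK^-\to\Lambda(-n)$ is perfect, and the geometric monodromy of $\cK$ lies in $G$.

\st{Proof.} The complex $\cK[-n]$ is the $h$-th power of $\cL$ for multiplicative convolution with compact support. Let ${\cal U}$ be the triangulated category generated by the constant sheaves on $\Gm$ and the sheaves supported on $|z|\geq1$. It is stable under convolution, and it contains every sheaf that is constant on $0<|z|<1$. This gives the first assertion of (ii).

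Let ${\cal N}$ be supported on $|z|\geq R$, or on $|z|>1$, and suppose $R\Gamma_c({\cal N})=0$. Then the convolution of ${\cal N}$ with any object of ${\cal U}$ is supported on the same region, as one checks on generators. By (d), this applies to the parts of $\cL$ and $\cL'$ on these regions. So over $|z|<R$ we may replace each factor $\cL$ by its extension by zero from $|x|<R$, and hence by $\cL'$. Over $|z|\leq1$ we may restrict each factor to $|x|\leq1$.

Let $\cM[-n]$ be the $h$-th convolution power of $\cL'$. Then $\cM$ is a hypergeometric sheaf. It is lisse of rank $h$ away from $b=(-p^\nu\pi)^{-h}$, unipotent at $0$, and at $\infty$ it is $\cL'$ tensored with a unipotent sheaf. (See [K2] 8.4.2. The proof by induction on $h$ also works in characteristic $0$ and over $\Lambda$, since $\cL'$ is nontrivial modulo $\ell$.) This proves (i).

Over $|z|=1$, the conditions $|x_i|\leq1$ force $|x_i|=1$. By (b) and [B2], the stalks are the cohomology groups without supports of the fibres in characteristic $p$. By Deligne's theorem, $R\,{\rm prod}_*$ and $R\,{\rm prod}_!$ agree there and commute with base change. This proves (ii).

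The isomorphism just obtained at $z=1$ is restriction to a compact subset of the fibre. So it factors through cohomology without supports. By duality the cup product is perfect at $z=1$, and hence everywhere. By its local monodromy, $\det\cM$ is a Kummer sheaf in $1-z/b$ of order dividing $p^\nu$. It is therefore constant on $|z|<R$ when $\nu$ is large. If $h$ is even, the map $x\mapsto-x$ gives $\cK^-\cong\cK$. The resulting form on $\cK$ is alternating, because $\Kl_h$ is irreducible and symplectic. This proves (iii).

\bigskip
Let $[h]$ be the cover $t\mapsto t^h=z$, and let $\kappa$ be the Kummer sheaf of $\sqrt t$. Let $Q(y)=\frac12\sum y_i^2$ on the lattice $y_1+\cdots+y_h=0$. Its Hessian determinant is $h$.

\st{Proposition 1.3.} There is an $R_0$, equal to $1$ if $p\nmid h$, such that on $|z|>R_0$ we have equivariantly
$$\cK\cong[h]_*(\cL(ht)\otimes\gamma),\qquad\gamma_t=H^n_c(\A^n,\cL(tQ(y))).$$
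Geometrically, $\gamma\cong\kappa^n$.

\st{Proof.} Let $\epsilon\leq1$ and $\epsilon^2|t|>1$. We first show that
$$\cK_z=H_c^n\Bigl(\bigl\{x_1\cdots x_h=z,\ |x_i/x_j-1|<\epsilon\text{ for all }i,j\bigr\},\ \cL(\textstyle\sum x_i)\Bigr).\eqno(2)$$
Stratify the complement by the first pair $(i,j)$ with $|x_i-x_j|\geq\epsilon\max_l|x_l|$. Choose $\rho$ with $(\epsilon|t|)^{-1}\leq\rho<\epsilon$. The group $|u-1|\leq\rho$ acts on the stratum by $(x_i,x_j)\mapsto(ux_i,x_j/u)$. The phase changes by $(u-1)(x_i-x_j/u)$, which maps the group isomorphically onto a disc of radius $\geq1$. So (d) and Lemma 1.1 give (2).

If $p\nmid h$, take $\epsilon=1$. Otherwise take $\epsilon$ small. A point of the domain in (2) is then uniquely $t$ times a point near the identity of the torus $\prod x_i=1$. Apply the Morse lemma at the identity, over ${\bf Z}_p$ in the first case and over $\Q_p$ in the second. The phase becomes $t(h+Q(y))$ on the ball $|y_i-y_j|<\epsilon$. The ball can be replaced by $\A^n$, by the same argument with the action $(y_i,y_j)\mapsto(y_i+u,y_j-u)$.

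Finally, diagonalize $Q$ over ${\bf C}_p$. By (d) we have $R\Gamma_c(\A^1,\cL(ty^2))=\kappa_t\otimes R\Gamma_c(\Gm,\cL\otimes\kappa)$. The last factor has rank one and lies in degree one, because $\cK$ is a sheaf of rank $h$.

\bigskip
On $|z|>R_0$ it follows that $\cK^{\otimes k}$ is the direct sum, over the $\mu_h$-orbits of tuples $\zeta=(\zeta_1,\ldots,\zeta_k)$, of the sheaves
$$[h]_*(\cL(hct)\otimes\gamma_\zeta).\eqno(3)$$
Here $\gamma_\zeta\cong\kappa^w$ is formed from the quadratic form $Q_\zeta=\sum\zeta_jQ(y^{(j)})$ on $\A^w$. Let $E_\zeta$ be the line of odd functions on the two roots $\delta$ of (1).

\st{Lemma 1.4.} (i) For $r<1$ and large $R$, the sheaf $\cK^{\otimes k}$ has no compactly supported cohomology on $0<|z|\leq r$ or on $|z|\geq R$.

(ii) If $w$ is even, then $\gamma_\zeta$ is constant with fibre $E_\zeta(-d)$. If $w$ is odd and $c\neq0$, then $H^1_c(\Gm,\cL(hct)\otimes\gamma_\zeta)=E_\zeta(-d)$. These identifications respect the Galois group, $\mu_h$ and $\Sk$. The sections of $\cK^\lambda$ on an annulus close to $\infty$ form $\Phi^0(-d)$.

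\st{Proof.} (i) A closed disc minus its centre has no compactly supported cohomology with constant or Kummer coefficients. This handles the inner region and the summands (3) with $c=0$. For $c\neq0$, apply Lemma 1.1 to $t\mapsto ut$, with $u$ so close to $1$ that $\kappa$ is constant on orbits.

(ii) Put $c'=0$ if $w$ is even and $c'=hc$ if $w$ is odd. Integrating over $t$ by (d) gives
$$H^{w+1}_c(\Gm\times\A^w,\cL(t(c'+Q_\zeta)))=H_c^{w-1}(\{c'+Q_\zeta=0\})(-1).$$
The left side is the group to be computed. The right side is the primitive cohomology, twisted by $(-1)$, of the projective quadric defined by $Q_\zeta$ or by $c'y_0^2+Q_\zeta$. This quadric has dimension $2d-2$. Its primitive cohomology is the line of odd functions on its two rulings, twisted by $(1-d)$ ([SGA 7] XII). The rulings correspond to the square roots of the signed Hessian determinant, which is (1). Scaling the form by $\eta$ scales $\delta$ by $\eta^d$. A permutation of the $k$ blocks has determinant ${\rm sgn}^n$, which cancels the K\"unneth sign. For the last assertion, note that a summand (3) has no sections near $\infty$ if $c\neq0$ or if $w$ is odd.

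\head{2. Cohomology of an Annulus}

Let $L\supset{\bf C}_p$ be complete and algebraically closed. Let $U\subset\A^1_L$ be an open disc or annulus with radii in $|L^*|$, and let $\cF$ be the restriction to $U$ of an algebraic lisse sheaf with fibre $F$. Let $U'\to U$ be an algebraic finite \'etale Galois cover on which $\cF$ is trivial modulo $\ell^2$.

By semistable reduction (see [ABBR]), there is a finite set of type $2$ points of $U$, called \emph{vertices}, with the following property. Its complement in $U$, and the complement of its preimage in $U'$, are disjoint unions of open discs and finitely many open annuli. The set can be enlarged to contain any given type $2$ point. The annuli in $U$ are called \emph{edges}. An edge is \emph{inner} if it joins two vertices, and \emph{outer} otherwise. The vertices and inner edges form a tree.

Let $U_v$ be the union of a vertex $v$ and the adjacent discs and edges. Let $D_v$ and $D_e$ be the monodromy groups of $\cF$ on $U_v$ and on an edge $e$. We identify fibres along the tree so that $D_e\subset D_v$ when $e$ is adjacent to $v$.

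A Galois cover of degree a power of $\ell$ is unramified at type $2$ points, splits over a disc, and is Kummer over an annulus ([B1] \S6.3). So $D_v$ is the image of the absolute Galois group of the completed residue field ${\cal H}(v)$. The image $P_v$ of its inertia subgroup is a finite $p$-group. The space $F^{P_v}$ defines a lisse sheaf $\cF_v$ on an open subset of the residue line ${\bf P}^1_v$. Its local monodromy at the point corresponding to $e$ is given by $D_e$. Put
$$H_v=H^1({\bf P}^1_v,j_*\cF_v),\qquad H^1_!(U,\cF)={\rm im}(H^1_c(U,\cF)\to H^1(U,\cF)).$$
Orient the inner edges, and let
$$\iota:\bigoplus_vF^{D_v}\to\bigoplus_{e\ \rm inner}F^{D_e},\qquad\partial:\bigoplus_{e\ \rm inner}F_{D_e}\to\bigoplus_vF_{D_v}$$
be the signed sums of the natural maps on invariants and on coinvariants.

\st{Proposition 2.1.} $H^1_!(U,\cF)$ has a natural filtration whose graded pieces, from bottom to top, are ${\rm coker}\,\iota$, $\bigoplus_vH_v$ and $(\ker\partial)(-1)$.

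\st{Proof.} On a component of the preimage of $U_v$ in $U'$, the sheaf comes from a tame lisse sheaf on the affine residue curve, and has the same cohomology [B2]. Take invariants under the covering group. We find that $H^*(U_v,\cF)$ is the cohomology of $j_*\cF_v$ on ${\bf P}^1_v$ minus the points given by the edges. Similarly $H^0(e,\cF)=F^{D_e}$ and $H^1(e,\cF)=F_{D_e}(-1)$. So there is an exact sequence
$$0\to H_v\to H^1(U_v,\cF)\to\bigoplus_{e\ \text{adjacent to}\ v}F_{D_e}(-1)\to F_{D_v}(-1)\to0.$$
Now use the Mayer--Vietoris sequence of the covering $(U_v)$. The subspace $H^1_!$ consists of the classes that vanish on the outer edges, and the assertion follows.

\bigskip
Take $U=\{r<|z|<R\}$ as in Lemma 1.4, and $\cF=\cK^\lambda$. We use the cover that trivializes $\cK$ modulo $\ell^2$, and from now on $D_v,D_e\subset{\rm GL}_h(E)$ denote the groups of $\cK$. Type $2$ points have finite Galois orbits, so we may choose the set of vertices to be Galois stable.

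By Proposition 1.2 (ii), we may assume that the Gauss point $v_0$ of the unit circle is the only vertex with $|z|\leq1$. Then $H_{v_0}=H_p$, and $D_{v_0}$ is Zariski dense in $\Gg$. The groups of the two edges at $v_0$ are the local monodromy groups $I_0$ and $I_\infty$ of $\Kl_h$. Let $e_0$ be the edge with group $I_\infty$. Insert a vertex $v_\infty$ in the outer edge at $R$, so that $V^{D_{v_\infty}}=\Phi^0(-d)$. Put
$$\Irr=\tfrac1h\,\#\{m:c(m)\neq0\},$$
and let $\Sw$ be the Swan conductor of $\Kl^\lambda$ at $\infty$.

\st{Proposition 2.2.} There is an isomorphism $M_\ell\otimes E\cong H^1_!(U,\cK^\lambda)$ of ${\rm Gal}(\overline\Q_p/\Q_p)$-modules. We have $\chi_c(U,\cK^\lambda)=-\Irr$, and both $H^0(U,\cK^\lambda)$ and $H^2_c(U,\cK^\lambda)$ have dimension $\dim V^G$. Moreover,
\begin{align}
\dim M_\ell&=\Irr-\dim V^{I_0}-\dim\Phi^0+2\dim V^G,\tag{4}\\
\dim M_\ell-\dim H_p&=\Irr-\Sw+\dim V^{I_\infty}-\dim\Phi^0-2(\dim V^{\Gg}-\dim V^G).\tag{5}
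\end{align}

\st{Proof.} We start as in [FW2], Lemma 2.1. Let $f=\sum x_{ij}$, and let ${\rm pr}:\widetilde T\to Y$ be the line bundle in which $T$ is the complement of the zero section. By (d) we have $R\,{\rm pr}_!\cL(f)=\Lambda_X(-1)[-2]$. By the K\"unneth formula and Lemma 1.4, we get an equivariant triangle
$$R\Gamma_c(U,\cK^{\otimes k})\otimes{\rm sgn}^n[-w]\to R\Gamma_c(X)(-1)[-2]\to R\Gamma_c(Y)\to.\eqno(6)$$
The comparison theorem identifies the last two terms with algebraic cohomology. The second map is induced by a class in $H^2_X(Y)(1)$. Such a class is a combination of cycle classes, so the map respects weights. Since $H^{w+1}_c(Y)$ has weight $2<w+1$, we obtain a surjection $\phi:H^1_c(U,\cK^\lambda)\to M_\ell\otimes E$.

Consider the cup product of $H^{w+1}_c(T,\cL(f))$ and $H_c^{w+1}(T,\cL(-f))$. It can be computed on $\widetilde T$, and so it factors through the cup product
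$$H_c^{w-1}(X)\times H_c^{w-1}(X)\to H_c^{2w-2}(X).$$
This pairing kills the classes of weight $<w-1$. By Proposition 1.2 (iii) and Poincar\'e duality, $\ker\phi$ maps to zero in $H^1(U,\cK^\lambda)$. Hence $H^1_!$ is a quotient of $M_\ell\otimes E$.

It remains to compare dimensions. For every prime $p$, the Grothendieck--Ogg--Shafarevich formula gives
$$\dim H_p=\Sw-\dim V^{I_0}-\dim V^{I_\infty}+2\dim V^{\Gg}.$$
If $p\nmid h$, then $\Kl_h$ is $[h]_*(\cL_\psi(ht)\otimes\kappa^n)$ at $\infty$ (see [K1], [FW1]). In that case $\Sw=\frac1h\#\{m:|c(m)|=1\}$.

Apply this at a large auxiliary prime $p'$. There $\Sw=\Irr$, and $\dim V^{I_\infty}=\dim\Phi^0$ by (3) and Lemma 1.4. The triangle (6) also exists in characteristic $p'$, where $H_{p'}$ is the part of weight $w+1$ of $H^1_c$. Generic base change now gives $\chi_c(U,\cK^\lambda)=-\Irr$ and $\dim M_\ell=\dim H_{p'}$. This proves (4) and (5).

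Finally, there is an exact sequence
$$0\to H^0(U,\cK^\lambda)\to V^{I_0}\oplus\Phi^0(-d)\to H^1_c(U,\cK^\lambda)\to H^1_!(U,\cK^\lambda)\to0.\eqno(7)$$
By Proposition 1.2 (iii), the groups $H^0$ and $H^2_c$ have dimension at least $\dim V^G$. So (4) and (7) give $\dim H^1_!\geq\dim M_\ell$, and equality holds throughout.

\head{3. Finiteness of the Local Monodromy}

The main result of this section is the following.

\st{Proposition 3.1.} For every vertex $v\neq v_0$, the group $D_v$ is finite.

\medskip
If $p\nmid h$, this follows from Proposition 1.3. So let $a={\rm ord}_p\,h\geq1$. Let $L$ be the completed algebraic closure of ${\cal H}(v)$, and choose $t\in L$ with $t^h=z$. Then $|t|>1$.

Use (2) with $\epsilon=1$. Since $p\nmid n$, we may apply the Morse lemma to $x_1,\ldots,x_n$ as in Proposition 1.3. The phase becomes $u(n+Q(y))+zu^{-n}$, with $Q$ now in $n-1$ variables. Integration over $y$ contributes $\kappa(u)^{n-1}$. This is constant on residue discs, because $p$ is odd or $n-1$ is even. So, up to scalars of finite order, the fibre of $\cK$ is the sum over the distinct discs $\Delta_t=\{|u/t-1|<1\}$ of the spaces
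$$H^1_c(\Delta_t,\cG),\qquad\cG=\cL(nu+zu^{-n}).$$
By (c), $\cG$ is algebraic and of finite $p$-power order on $\Delta_t$. We study its reduction on smaller discs. Covers of degree $p$ with similar reductions are studied in [LM].

\st{Lemma 3.2.} Suppose $\cG$ is unramified at the Gauss point of a closed disc $\Delta\subset\Delta_t$. Then $\cG|_\Delta$ is the inverse image of a lisse sheaf $\overline\cG$ on the residue affine line. In particular, $\cG$ is constant on every smaller disc.

\st{Proof.} Let $\xi$ be a coordinate identifying $\Delta$ with the unit disc. The power-bounded functions on the cover defined by $\cG$ form a finite free module over $L^\circ\langle\xi\rangle$. Its discriminant is invertible in $L\langle\xi\rangle$ and has Gauss norm $1$. So it is a unit, and the integral model is \'etale.

\bigskip
In this situation write $u=u_0(1+\varrho\xi)$ with $|\varrho|=\rho<1$, and expand $g=nu+zu^{-n}=\sum b_j\xi^j$. For $j\geq2$ we have $b_j=zu_0^{-n}\binom{-n}{j}\varrho^j$ and $\binom{-n}j=\pm\frac{nh}{j(j-1)}\binom{h+j-2}{j-2}$. Hence
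$$|b_j|\leq|t|\rho^j\min\Bigl(1,\Bigl|\frac h{j(j-1)}\Bigr|\Bigr),\quad\text{with equality for }2\leq j\leq p^a+1.\eqno(8)$$
Let $J$ be the set of integers $p^i+1$, $0\leq i\leq a$, that are prime to $p$.

\st{Lemma 3.3.} We have $|b_j|\leq1$ for $j\in J$. There is a biadditive polynomial $\beta$ such that, geometrically,
$$\overline\cG(\xi+\eta)\otimes\overline\cG(\xi)^{-1}\otimes\overline\cG(\eta)^{-1}\cong\cL_\psi(\beta(\xi,\eta)).$$

\st{Proof.} Let $j\geq2$ be neither in $J$ nor a power of $p$. Put $i=\min(a,{\rm ord}_p\,j(j-1))$. Then $p^i+1\in J$ and $j>p^i+1$, so $|b_j|<|b_{p^i+1}|$ by (8).

Suppose $\max_{j\in J}|b_j|>1$. Shrink the disc until this maximum is $1$, attained at $j$. On the smaller disc $\cG$ is constant, and hence so is $\cL(\sum_{\zeta^j=1}g(\zeta\xi))$. But up to a constant, this sum reduces to a nonzero polynomial with exponents in $J$. Its Artin--Schreier sheaf is not constant. This contradiction proves the first assertion.

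Put $g_0=\sum_{i\geq0}b_{p^i}\xi^{p^i}$. By what we have shown, $\cL(g-g_0)$ reduces to $\cL_\psi(\sum_{j\in J}\bar b_j\xi^j)$, which has the required property. So $\cL(g_0)$ also has good reduction, and it remains to treat it.

We claim that $|pg_0|<1$ if $p$ is odd, and $|4g_0|<1$ if $p=2$. Since $\cG$ is constant on $|\xi|<1$, the series $\exp\pi(g-b_0)$ has integral coefficients. So does its logarithmic derivative $\sum\pi jb_j\xi^j$. As for any logarithmic derivative, the reductions $c_j$ of these coefficients satisfy $c_{pj}=c_j^p$. They vanish for large $j$, and hence for all $j$. This gives $|b_1|<|\pi|^{-1}\leq p$, and $|b_2|<4$ if $p=2$.

Now let $i\geq1$. If $\rho>|\pi|$, then (8) gives $|b_{p^i}|\leq\rho^{-1}\max_{j\in J}|b_j|<p$. If $\rho\leq|\pi|$, then (8) gives $|b_{p^i}|\leq|b_p|$. For odd $p$ we have $|b_p|=p\rho^{p-2}|b_2|<p$, because $2\in J$. The claim follows.

Thus the reduction of $\cL(g_0)$ has order dividing $p$, or dividing $4$ if $p=2$. By Artin--Schreier--Witt theory, it is given by a unique Witt vector $\sum_{p\nmid j}\alpha_j[\xi^j]$ of length $1$, respectively $2$, with constant $\alpha_j$. For each prime $p'\neq p$ we have $\sum_{\zeta^{p'}=1}g_0(\zeta\xi)=0$. This forces $\alpha_j=0$ whenever $p'\mid j$. So the Witt vector is $\alpha_1[\xi]$. It is additive in length $1$. In length $2$ with $p=2$, we have $[\xi+\eta]-[\xi]-[\eta]=(0,\xi\eta)$. The lemma follows.

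\st{Proof of Proposition 3.1.} Apply Proposition 2.1 to $\cG$ on $\Delta_t$. By (8) and Lemma 3.3, $\cG$ is ramified near the boundary of $\Delta_t$, so $H^1_c=H^1_!$. If $\cG$ is constant on an inner edge, then by Lemma 3.2 it is constant on the disc enclosed by that edge. Hence $\iota$ is surjective. Dually, $\partial$ is injective. Therefore
$$H^1_c(\Delta_t,\cG)=\bigoplus_\Delta H^1_c(\A^1,\overline\cG),$$
a finite sum over discs $\Delta$ as in Lemma 3.2.

After a finite extension of ${\cal H}(v)$, each summand is stable, and the Galois group acts through that of the residue field. Over the perfection of the residue field we can write $\cL_\psi(\beta)\cong\cL_\psi(\xi A(\eta))$, with $A$ an additive polynomial in a $p$-power root of $\eta$. If $\overline\cG$ is constant, then $H^1_c=0$. Otherwise the K\"unneth formula and integration over $\xi$ give
$${\rm End}\,H^1_c(\A^1,\overline\cG)=H^2_c(\A^2,\overline\cG(\xi+\eta)\otimes\overline\cG(\xi)^{-1})(1)=H^0_c(\ker A,\overline\cG),$$
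where $\overline\cG$ is normalized to be trivial at $0$. So the projective monodromy is finite. The determinant is a character of a function field of one variable over $\overline\F_p$, and it descends to a finite constant field. It therefore has finite order ([D] 1.3.4). This proves the proposition.

\head{4. The Weil--Deligne Representation at an Arbitrary Prime}

With the notation of \S2, put
$$B_p=\bigoplus_{v\neq v_0}H_v,\qquad\Theta_p={\rm coker}\Bigl(\iota:\bigoplus_vV^{D_v}\to\bigoplus_{e\ \rm inner}V^{D_e}\Bigr).\eqno(9)$$
The next lemma is where the rigidity of the Kloosterman sheaf enters.

\st{Lemma 4.1.} The groups $D_v$ and $D_e$ along the path from $v_0$ to $v_\infty$ are irreducible. Fix an embedding $E\subset{\bf C}$. There is a positive definite Hermitian form on ${\bf C}^h$ invariant under all $D_v$ with $v\neq v_0$ and under a maximal compact subgroup of $\Gg({\bf C})$.

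\st{Proof.} Take $\lambda=(2,1^{h-2})$, so that $V$ is the adjoint representation. Then $\Irr=\dim V^{I_0}=h-1$ and $V^G=0$. So (4) gives $M_\ell=0$ and $\Phi^0=0$. By Propositions 2.1 and 2.2, $\iota$ is surjective.

For $v\neq v_0$, let $e(v)$ be the edge from $v$ towards $v_0$. Each inner edge occurs exactly once in this way. We have $V^{D_{v_0}}=0$ and $V^{D_v}\subset V^{D_{e(v)}}$. Surjectivity forces all these inclusions to be equalities. So $D_v$ and $D_{e(v)}$ have the same commutant. In particular, the spaces $V^{D_v}$ increase along the path to $v_\infty$, where they vanish. This proves the first assertion.

By Proposition 3.1, the groups $D_{e(v)}\subset D_v$ are finite. The real dimension of the space of invariant Hermitian forms is the dimension of the commutant. So these two groups preserve the same forms. Choose a form invariant under a maximal compact subgroup of $\Gg({\bf C})$ containing $D_{e_0}$. By induction on the distance from $v_0$, it is invariant under every $D_v$ with $v\neq v_0$.

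\st{Proof of Theorem 0.2.} Choose a large finite extension $K$ of $\Q_p$ over which $\cM$, $U'$ and the semistable model given by the vertices are defined. We may assume that $K(\mu_{p^\infty})/K$ is a totally ramified pro-$p$ extension. So we can use $\cM$ to compute $N$ and the Frobenius eigenvalues.

Let $v\neq v_0$. On a component of the preimage of $U_v$, the geometric monodromy of $\cM$ is finite and congruent to $1$ modulo $\ell^2$. It is therefore trivial, and $\cM$ comes there from a representation of ${\rm Gal}(\overline K/K)$. Adjacent pieces overlap, so all these representations agree with the one over $e_0$. By Proposition 1.2 (ii), that one is unramified for large $K$. Its Frobenius normalizes the finite irreducible group $I_\infty$, so some power of it is scalar. Since $\det\Kl_h=\overline\Q_\ell(-hn/2)$ ([K1] 7.4), after enlarging $K$ the representation is $E(-n/2)^h$.

This gives the stated properties of $B_p(w/2)$ and $\Theta_p(w/2)$. The three graded pieces in Proposition 2.1 thus have weights $w$, $w+1$ and $w+2$. It also shows that $\cM$ extends to a lisse sheaf on the semistable model of the preimage of $U$ minus its outer edges.

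We may therefore apply the Picard--Lefschetz formula at the nodes ([SGA 7] XV \S3, with [B2]), and take invariants under the covering group. Up to one overall nonzero factor, $N$ is the composite
$$H^1_!\to(\ker\partial)(-1)\subset\bigoplus_eV^{D_e}(-1)\xrightarrow{\ {\rm len}\ }\bigoplus_eV^{D_e}(-1)\to\Theta_p(-1)\subset H^1_!(-1).$$
Here coinvariants are identified with invariants, and ${\rm len}$ multiplies the term of $e$ by the logarithmic length of $e$, a positive rational number. In particular $N^2=0$.

For the form of Lemma 4.1, the map $\partial$ is the adjoint of $\iota$. So $\ker\partial=({\rm im}\,\iota)^\perp$ has the same dimension as $\Theta_p$. If $x\in\ker\partial$ and ${\rm len}(x)\in{\rm im}\,\iota$, then $\langle{\rm len}(x),x\rangle=0$, and so $x=0$. Thus $N$ maps the piece of weight $w+2$ isomorphically onto $\Theta_p(-1)$. This proves (i). A pure Frobenius semisimple Weil--Deligne representation is determined by its class in the Grothendieck group of the Weil group ([TY] Lemma 1.4). The decomposition in the theorem follows.

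For (ii), it is now enough to consider traces. For a variety over $\Q_p$ with an action of a finite group, the alternating trace on $H^*_c$ of a Weil element composed with a group element is rational and independent of $\ell$ ([O], and [Z] for the group action). By (6), the same holds for $R\Gamma_c(U,\cK^\lambda)$. By (7), the class $[M_\ell]+[R\Gamma_c(U,\cK^\lambda)]$ involves only $\Phi^0(-d)$, $V^{I_0}$, $H^0$ and $H^2_c$. The first is defined over $\Q$. The space $V^{I_0}$ is unramified, and its Frobenius eigenvalues are powers of $p$ determined by $\lambda$, since those of $\Kl_h$ at $0$ are $1,p,\ldots,p^n$. The subspace $V^{\Gg}$ has weight $w$, so its eigenvalues are all $p^{w/2}$. It contains $H^0$, and $H^2_c$ is a quotient of $V^{\Gg}(-1)$. Their dimensions are given by Proposition 2.2. This proves (ii).

For (iii), use (2) with $\epsilon=1$. Over $|z|>1$, the fibre of $\cK$ is a sum of subspaces of equal dimension, indexed by the residue class of $x_1/t$ in $\mu_h(\overline\F_p)$. So $\cK^{\otimes k}$ has a direct summand coming from the locus $|x_{11}+\cdots+x_{1k}|=|t|$. By hypothesis, the complementary summand has no $\lambda$-part. On this locus, let $|u-1|\leq\rho$ act by multiplying every $x_{1j}$ by $u$. Lemma 1.1 applies where $|t|>1/\rho$. Letting $\rho\to1$ gives $R\Gamma_c(\{|z|>1\},\cK^\lambda)=0$.

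Comparing Euler characteristics, we get $\Sw=\Irr=\dim V/h$. All slopes are at most $1/h$, so $V^{I_\infty}=0$. Now (5) gives $\dim M_\ell=\dim H_p$. This completes the proof.

\bigskip
The theorem gives
$$\dim M_\ell-\dim H_p=\dim B_p+2\dim\Theta_p.\eqno(10)$$
In the next two sections we find enough cohomology to exhaust this difference, using the following bound.

\st{Lemma 4.2.} Let ${\cal E}$ be a set of edges on the path from $v_0$ to $v_\infty$. Let ${\cal R}$ consist of one vertex of this path in each component of the tree minus ${\cal E}$. Then
$$[\Theta_p]-\Bigl(\sum_{e\in{\cal E}}[V^{D_e}]-\sum_{v\in{\cal R}}[V^{D_v}]+[H^0(U,\cK^\lambda)]\Bigr)$$
is the class of a representation.

\st{Proof.} The kernel of $\iota$ is $H^0$. Match each vertex $v\notin{\cal R}$ with the edge $e$ leading from it towards the vertex of ${\cal R}$ in its component. The displayed class is that of $\bigoplus V^{D_e}/V^{D_v}$, summed over the matched pairs.

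\head{5. Primes Not Dividing $n+1$}

We prove Theorem 0.3. Since $p\nmid h$, the decomposition (3) holds on all of $|z|>1$, and $\Irr-\Sw=\dim\Phi$.

Suppose $w$ is even. Near $v_0$, the sheaf $\cL(hct)$ is trivial if $|c|<1$, and has no sections if $|c|=1$. By Lemma 1.4 we get $V^{I_\infty}=(\Phi\oplus\Phi^0)(-d)$. By (5), the difference (10) equals
$$2(\dim\Phi-\dim V^{\Gg}+\dim V^G).$$
Apply Lemma 4.2 with ${\cal E}=\{e_0\}$ and ${\cal R}=\{v_0,v_\infty\}$. It shows that $2\dim\Theta_p$ is at least this number. Hence $B_p=0$, and the class in the lemma is zero. This is the asserted formula.

Suppose $w$ is odd. Then $h$ is even and $p$ is odd. We have $V^{I_\infty}=0$, so the difference (10) equals $\dim\Phi$. Take a tuple with $0<|c|<1$, and include among the vertices the Gauss point $v$ of the circle $|hct|=1$. On this circle $\cL(hct)\otimes\gamma_\zeta$ reduces to $\cL_\psi\otimes\kappa$, so it contributes a line to $H_v$. It has no compactly supported cohomology on $0<|hct|<1$, where it is $\kappa$. It has none on $|hct|>1$ either, by Lemma 1.1. So this line is $H^1_c(\Gm,\cL(hct)\otimes\gamma_\zeta)=E_\zeta(-d)$. Hence $B_p$ contains $\Phi(-d)$, and (10) gives $B_p=\Phi(-d)$ and $\Theta_p=0$.

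This also proves the first two cases of Corollary 0.5. For odd $w$, inertia acts on $E_\zeta$ as it does on $\sqrt c$. For even $w$, the representation $\Phi$ is unramified. This is clear for odd $p$, and for $p=2$ it follows from $(-1)^{n/2}h\equiv1\pmod4$.

\head{6. The Case $n+1=p$}

We prove Theorem 0.4. We have $\det\cK=E(-pn/2)$, so $\cK^\lambda(d)$ depends only on the projective monodromy of $\cK$. Also $\Gg=G={\rm SL}_p$.

Let $v$ be the Gauss point of a circle centred at $0$ with $1<|t|\leq|\pi|^{-(p+1)}$. Let $v_1$ be the one for which equality holds, and include it among the vertices. By Lemma 3.3, a disc $\Delta$ of good reduction has $\rho\leq\rho_0=|t|^{-1/(p+1)}$. We compute $\beta$ by reducing $g(\xi+\eta)-g(\xi)-g(\eta)+g(0)$. We use (8), together with $2\binom{-n}2=np$ and $\binom{-n}{p+1}\equiv-1\pmod p$. If $\rho<\rho_0$, then $\beta=0$ and the disc contributes nothing. If $\rho=\rho_0$, then
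$$\beta=s(\varepsilon\xi\eta-\xi^p\eta-\xi\eta^p),\qquad A(\eta)=\varepsilon s\eta-s\eta^p-(s\eta)^{1/p},$$
where $s$ is the reduction of $t\varrho^{p+1}$. Here $\varepsilon=0$ if $v\neq v_1$. If $v=v_1$, we take $\varrho=\pi$, and then $\varepsilon=1$.

As $\ker A$ has order $p^2$, such a disc contributes a space of dimension $p$. So there is exactly one. The translations by $\ker A$ act projectively on $H^1_c(\A^1,\overline\cG)$, as in [GV]. For $\eta\in\ker A$ we have $\beta(\xi,\eta)=\varphi^p-\varphi$ with $\varphi=-(s\eta)^{1/p}\xi$. So the commutator of the translations by $\eta$ and $\eta'$ is $\psi(\pm s(\eta\eta'^p-\eta'\eta^p))$. This pairing is nondegenerate, so the translations form a conjugate of $\Gamma$. The Galois group normalizes it through the natural action on $\ker A$. Recall that $\Gamma$ is its own centralizer in ${\rm PGL}_p$.

\st{Lemma 6.1.} The projective image of $I_\infty$ is $\Gamma\rtimes\mu_{p+1}$, and
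$$\Irr-\Sw\leq\dim V^\Gamma-\dim\Phi^0.$$

\medskip
The first assertion is known. See [Y] for $p=2$, and [G], which attributes it to Katz and Tiep, for odd $p$.

\st{Proof.} Take $v$ on the edge $e_0$. To leading order the translations are $u\mapsto u+z^{1/(p+1)}\eta$ with $\eta^{p^2}=-\eta$. So $I_\infty$ acts on $\Gamma$ through $\mu_{p+1}$, irreducibly. Its projective image is not cyclic, by Lemma 4.1, and therefore contains $\Gamma$.

An irreducible representation of $\Gamma\rtimes\mu_{p+1}$ that is nontrivial on $\Gamma$ has dimension $p+1$ and Swan conductor at least $1$. So $\Sw\geq(\dim V-\dim V^\Gamma)/(p+1)$.

Let $\Gamma_1\subset\Gamma$ be generated by the cyclic permutation. It permutes the nonzero weights freely, and only the zero weight has $c(m)=0$. Hence $\Irr+\dim\Phi^0=\dim V^{\Gamma_1}$. The $p+1$ subgroups of order $p$ in $\Gamma$ are conjugate in ${\rm PGL}_p$. This gives $(p+1)\dim V^{\Gamma_1}=\dim V+p\dim V^\Gamma$, and the inequality follows.

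\st{Lemma 6.2.} The projective image of $P_{v_1}$ is $\Gamma$. The residue sheaf of $\cK^\lambda(d)$ at $v_1$ is the sheaf attached to $V^\Gamma$ and an $S$-torsor $C-\partial C\to\Gm$, compatibly with the Galois action. The inertia groups of this torsor have order $p+1$ at $0$ and order $p$ at $\infty$.

\st{Proof.} Let $\bar z=s^p$ be the reduction of $\pi^{p(p+1)}z$. It is a coordinate on ${\bf P}^1_{v_1}$. Describe a translation of $u$ by the reduction $\theta=s\eta$ of $\pi^p$ times its displacement. Then $\ker A$ is given by
$$\theta^{p^2}=\bar z^{\,p-1}(\theta^p-\theta).$$
Its symplectic bases are the pairs of roots with $\theta_1\theta_2^p-\theta_2\theta_1^p=\bar z$. They form an \'etale $S$-torsor over $\Gm$. By Moore's determinant formula, its total space is
$$\theta_1\theta_2^{p^2}-\theta_2\theta_1^{p^2}=(\theta_1\theta_2^p-\theta_2\theta_1^p)^p\neq0.$$
Put $x=\theta_2/\theta_1$ and $y=\theta_1(x^p-x)$. The equation becomes that of $C-\partial C$, and $\bar z=y^{p+1}(x^p-x)^{-p}$. In particular the torsor is connected, and its ramification is as stated.

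An element $\sigma$ acts on $\theta$ by $\omega(\sigma)^{-1}\sigma$, since $\sigma(\pi)/\pi$ reduces to $\omega(\sigma)$. This is the action on $C$ in the Introduction. The group ${\rm GL}_2(\F_p)$ also acts on $C$ and commutes with it. So the choice of a basis of $\Gamma$ does not affect the result.

The group $P_{v_1}$ acts trivially on $\ker A$, so its projective image lies in $\Gamma$. This image is stable under $S$, so it is $\Gamma$ or trivial. Suppose it is trivial. Then the residue sheaf of the adjoint representation is wild at $\infty$. By Lemma 4.1 it has no inertia invariants at $0$ or $\infty$. The Grothendieck--Ogg--Shafarevich formula gives $H_{v_1}\neq0$. But $M_\ell=0$ for the adjoint representation, a contradiction.

\st{Proof of Theorem 0.4.} Let $e_-$ and $e_+$ be the edges at $v_1$ pointing towards $0$ and $\infty$. Put $f_\pm=\dim V^{D_{e_\pm}}$ and $f=\dim V^{D_{v_1}}=\dim(V^\Gamma)^S$. Cyclic subgroups of order $p+1$ in $S$ are conjugate, so $\dim V^{I_\infty}=f_-$. By (5) and Lemma 6.1,
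$$\dim M_\ell-\dim H_p\leq\dim V^\Gamma+f_--2\dim\Phi^0.\eqno(11)$$
The residue sheaf at $v_1$ is tame at $0$, and its Swan conductor at $\infty$ is at least $\dim V^\Gamma-f_+$. Hence
$$\dim H_{v_1}\geq\dim V^\Gamma-f_--2f_++2f.$$
Lemma 4.2 with ${\cal E}=\{e_-,e_+\}$ and ${\cal R}=\{v_0,v_1,v_\infty\}$ gives
$$\dim\Theta_p\geq f_-+f_+-f-\dim\Phi^0.$$
So $\dim H_{v_1}+2\dim\Theta_p$ is at least the right side of (11). By (10), all these inequalities are equalities. Thus $B_p=H_{v_1}$, and the class in Lemma 4.2 is zero. By Lemma 6.2 we have
$$H_{v_1}(d)=(H^1(C)\otimes V^\Gamma)^S,\qquad(V^{D_{e_-}}\oplus V^{D_{e_+}})(d)=(H^0(\partial C)\otimes V^\Gamma)^S.$$
The theorem follows.

\bigskip
It remains to prove the last two cases of Corollary 0.5. If $p\nmid k$, every $c(m)$ is congruent to $k$, and Theorem 0.2 (iii) applies. Let $p\mid k$. Inertia acts on $C$ through the scalings of $y$ by $\F_p^*$. So it acts tamely, and $B_p^I=0$ because the quotient curve is the $x$-line. It fixes the points with $y=0$. The remaining points of $\partial C$, modulo inertia, form ${\bf P}^1(\F_p)=S/S'$. Hence
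$$\dim\Theta_p^I=f_-+\dim(V^\Gamma)^{S'}-f-\dim(\Phi^0)^I.$$
The conductor exponent is $\dim M_\ell-\dim H_p-\dim\Theta_p^I$. The equality in (11) gives the stated formula.

\bigskip\bigskip
\noindent{\bf References}

\newcommand{\rf}[1]{\medskip\noindent[#1]}

\rf{ABBR} O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff, {\it Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015), Art. 7.

\rf{B1} V. Berkovich, {\it \'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IHES 78 (1993), 5--161.

\rf{B2} V. Berkovich, {\it Vanishing cycles for formal schemes}, Invent. Math. 115 (1994), 539--571.

\rf{D} P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IHES 52 (1980), 137--252.

\rf{DF} R. Dabrowski and B. Fisher, {\it A stationary phase formula for exponential sums over ${\bf Z}/p^m{\bf Z}$ and applications to ${\rm GL}(3)$-Kloosterman sums}, Acta Arith. 80 (1997), 1--48.

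\rf{FSY} J. Fres\'an, C. Sabbah and J.-D. Yu, {\it Hodge theory of Kloosterman connections}, Duke Math. J. 171 (2022), 1649--1747.

\rf{FW1} L. Fu and D. Wan, {\it $L$-functions for symmetric products of Kloosterman sums}, J. Reine Angew. Math. 589 (2005), 79--103.

\rf{FW2} L. Fu and D. Wan, {\it $L$-functions of symmetric products of the Kloosterman sheaf over ${\bf Z}$}, Math. Ann. 342 (2008), 387--404.

\rf{G} Y. Gao, {\it Local monodromy of Kloosterman sheaves, $L$-functions and orthogonal simple wild parameters}, arXiv:2612.05385.

\rf{GV} G. van der Geer and M. van der Vlugt, {\it Reed--Muller codes and supersingular curves I}, Compositio Math. 84 (1992), 333--367.

\rf{K1} N. Katz, {\it Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Studies 116, Princeton (1988).

\rf{K2} N. Katz, {\it Exponential Sums and Differential Equations}, Ann. of Math. Studies 124, Princeton (1990).

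\rf{LM} C. Lehr and M. Matignon, {\it Wild monodromy and automorphisms of curves}, Duke Math. J. 135 (2006), 569--586.

\rf{O} T. Ochiai, {\it $l$-independence of the trace of monodromy}, Math. Ann. 315 (1999), 321--340.

\rf{Q} Y. Qin, {\it $L$-functions of Kloosterman sheaves}, arXiv:2305.04882.

\rf{R} L. Ramero, {\it On a class of \'etale analytic sheaves}, J. Algebraic Geom. 7 (1998), 405--504.

\rf{SGA $4\frac12$} P. Deligne, {\it Cohomologie \'Etale}, Lecture Notes in Math. 569, Springer (1977).

\rf{SGA 7} P. Deligne and N. Katz, {\it Groupes de Monodromie en G\'eom\'etrie Alg\'ebrique II}, Lecture Notes in Math. 340, Springer (1973).

\rf{TY} R. Taylor and T. Yoshida, {\it Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. 20 (2007), 467--493.

\rf{Y} Z. Yun, {\it Galois representations attached to moments of Kloosterman sums and conjectures of Evans}, with an appendix by C. Vincent, Compositio Math. 151 (2015), 68--120.

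\rf{Z} W. Zheng, {\it Sur l'ind\'ependance de $l$ en cohomologie $l$-adique sur les corps locaux}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 291--334.

\end{document}
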